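\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\proofof}[1]{\medskip\noindent{\em #1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}

\begin{center}
{\Large\bf Quantum group symmetry in models of high temperature
superconductivity: reduction to one dimension and the vanishing of $T_c$}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\large Abstract}

\medskip
\begin{minipage}{14cm}
\noindent
Alam proposed to describe antiferromagnetism, superconductivity and stripes
by models with ${\rm SO}_q(3)$, ${\rm SO}_q(4)$ or ${\rm SO}_q(5)$ symmetry.
We derive the consequences of such a symmetry for a general lattice
Hamiltonian in any dimension. The quantum group acts through its coproduct,
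along an arbitrary numbering of the sites. If $q$ is not a root of unity, an
invariant Hamiltonian with $k$-site interactions can move charge and spin only
a bounded distance along the numbering, and the bound depends on $k$ alone.
A finite range model on a large square lattice, numbered by rows, therefore
splits into {\em stripes}, each with its own ${\rm SO}_q(N)$ symmetry. Pair and
transverse spin correlations decay exponentially along the numbering at every
temperature $T>0$. For $|q|\neq1$ we also exclude long range order for
interactions among any number of sites with fast enough power law decay. The
result is stable: if couplings of size $J$ respect the symmetry and couplings
of size $\eta$ break it, the squared order parameter is at most of order
$\sqrt{J\eta}/T$.
\end{minipage}
\end{center}

\bigskip

Symmetries relating magnetism to pairing have long guided the study of
strongly correlated electrons. The Hubbard Hamiltonian [HH] on a bipartite
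lattice has an SO(4) symmetry made of spin and pseudospin rotations
\cite{yan90}. Zhang \cite{zha97} combined the N\'eel vector and the $d$-wave
pair field into a vector of SO(5), and electron ladders with exact SO(5)
symmetry were constructed in \cite{sca98}. Materials which show high
temperature superconductivity [HTSC] can also be strongly inhomogeneous, with
their carriers arranged in stripes \cite{tra95}.

With the stripes in mind, Alam \cite{ala99} proposed to replace the classical
groups by ${\rm SO}_q(3)$, ${\rm SO}_q(4)$ or ${\rm SO}_q(5)$. He suggested
that $q-1$ might measure the doping and that the deformation might account for
the high $T_c$. No Hamiltonian was given. The idea was pursued in
\cite{ala00,ala02}. It raises a definite question: can a lattice model with
this symmetry be a superconductor?

Earlier work points to a difficulty without settling the question. Invariant
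chains are plentiful \cite{pas90}. Montorsi and Rasetti \cite{mon94} found an
${\rm SU}_q(2)$ pseudospin symmetry in a HH with phonons. Cerchiai and Schupp
\cite{cer96} showed that this model has the symmetry only in one dimension.
Schupp \cite{sch97} explained that in higher dimensions invariance of the
individual bonds no longer implies invariance of their sum. These arguments
leave room for other Hamiltonians, with longer range or multi-site terms whose
variations cancel. Fannes, Nachtergaele and Werner \cite{fan96} proved that a
quantum group action which respects the local structure of a spin chain must be
classical. Their theorem concerns the action, and does not describe the
Hamiltonians which commute with it. More recently, coproducts on the square
lattice have been studied in \cite{gar25}. To our knowledge there has been no
theorem on general invariant Hamiltonians above one dimension, or on their
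thermal states.

In this note we prove such theorems, and the answer to the question is
negative. We assume only that the Hamiltonian {\em as a whole} is invariant.
The new step is to show that invariance forces one dimensional transport
[Theorems 1 and 2]. The absence of order [Theorem 3] then follows by the
methods of Mermin and Wagner \cite{mer66}, McBryan and Spencer \cite{mcb77},
and Koma and Tasaki \cite{kom92}.

We first recall what we need about quantum groups \cite{kli97}. Let the lattice
$\Lambda$ have $L$ sites, numbered $1,\dots,L$ in any manner. We identify a
site with its number, so $|x-y|$ is the distance {\em along the numbering}.
Each site carries the same finite dimensional Hilbert space $V$, which is a
representation of $U_q({\rm so}(N))$, possibly reducible. Fix a simple root.
Let $E$ be its raising operator and $Q$ its Cartan generator, a combination of
electron number and $S^z$. We write $q$ for the deformation parameter of this
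root, and put $K=q^Q$. We assume that the root acts nontrivially on $V$.
Precisely, we use only the following facts: $Q$ is self-adjoint, its
eigenvalues are integers in $[-m,m]$ and include both signs, $E\neq0$, and
$[Q,E]=2E$.

The coproduct $\Delta E=E\otimes1+K\otimes E$ gives the global
generator\footnote{The symmetric form of the coproduct gives (\ref{gen})
multiplied by $(K_1\cdots K_L)^{-1/2}$, with $E$ redefined, and leads to the
same condition (\ref{inv}). Staggered signs in $E_w$ are removed by on-site
rotations generated by $Q_w$, which change neither supports nor norms.}
\begin{equation}
\cE=\sum_{w=1}^L T_w,\qquad T_w=K_{<w}E_w,\qquad K_{<w}=\prod_{y<w}K_y .
\label{gen}
\end{equation}
Let $H=\sum_Xh_X$, with $h_X$ supported on $X\subset\Lambda$. We call $H$
{\em invariant} if
\begin{equation}
\Big[H,\sum_xQ_x\Big]=0,\qquad [H,\cE]=0 . \label{inv}
\end{equation}
Every ${\rm SO}_q(N)$ symmetric Hamiltonian is invariant in this sense for each
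simple root. Electrons are allowed; in that case $Q_x$, $E_x$ and $h_X$ are
even in the fermion operators. We call $H$ {\em $k$-body} if $h_X=0$ for
$|X|>k$. The $k$ sites may be arbitrarily far apart.

Any operator decomposes as $A=\sum_nA_n$, where $n\in\mathbb{Z}^L$ and
$[Q_x,A_n]=n_xA_n$. We call $n$ a {\em pattern}, and put
\[
D(n)=\{x:n_x\neq0\},\qquad j_z(n)=\sum_{x\le z}n_x .
\]
The component $A_n$ is a Fourier coefficient with respect to on-site rotations.
Hence $\|A_n\|\le\|A\|$, and if $A$ is supported on $X$ then so is $A_n$, which
vanishes unless $D(n)\subset X$. When $\sum_xn_x=0$, the number $j_z(n)$ is the
charge that $A_n$ carries across the cut between $z$ and $z+1$. A {\em gap} of
$n$ is a pair $a<b$ of consecutive elements of $D(n)$. Its length is $b-a$, and
it is {\em charged} if $q^{j_a(n)}\neq1$. If $q$ is not a root of unity this
just means $j_a(n)\neq0$.

\head{Theorem 1.} {\em Let $q\neq0$ be a complex number for which $K$ is not a
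multiple of the identity, and let $H$ be $k$-body and invariant. If $H_n\neq0$,
then every charged gap of $n$ has length at most}
\[
R=(3k+2)\,2^{\lfloor k/2\rfloor}.
\]

The bound does not involve $q$, the couplings, the lattice or the numbering.
Our second result is the corresponding energy estimate, which holds for a wider
class of interactions. For a real function $f$ on the sites put
$Q_f=\sum_xf_xQ_x$ and $\nabla f_z=f_{z+1}-f_z$.

\head{Theorem 2.} {\em Let $H$ be invariant, and assume one of the following.

{\rm(A)} $q$ is not a root of unity, $H$ is $k$-body, and
$\sup_x\sum_{X\ni x}\|h_X\|\le J$.

{\rm(B)} $|q|\neq1$, $\Lambda$ is a subset of $\mathbb{Z}^d$ or a periodic box,
and
\[
\sup_x\sum_{X\ni x}(1+{\rm diam}\,X)^{10d}\|h_X\|\le J ,
\]
where the diameter is the spatial one, in the maximum norm.

\noindent Then for every $f$}
\begin{equation}
\big\|[Q_f,[Q_f,H]]\big\|\le CJ\sum_{z=1}^{L-1}(\nabla f_z)^2 . \label{twist}
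\end{equation}

Here and below $C$ is a constant which may change from line to line. It depends
only on $m,k$ in case (A), and only on $Q,E,q,d$ in case (B). In Theorem 3 it
may also depend on the number $p$ introduced next. It never depends on $L$ or
on the numbering. The right side of (\ref{twist}) is the cost of a phase twist
on a single wire, whatever the dimension of $\Lambda$.

An {\em order parameter} is a sum $\Phi=\sum_X\phi_X$ of even operators with
$\|\phi_X\|\le1$ and
\[
\Big[\sum_xQ_x,\phi_X\Big]=\mu\,\phi_X,\qquad \mu\neq0 .
\]
We require that each support $X$ has at most $p$ sites and that each site lies
in at most $p$ supports. This covers pair fields of any orbital symmetry and
momentum, and the transverse N\'eel field.

We allow two further terms which need not be invariant. The first, $H_1$, is
any operator commuting with every $Q_x$. It may contain the chemical potential,
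a Zeeman field, disorder and the long range Coulomb interaction, all of any
strength. The second, $H_2=\sum_Xg_X$, is any perturbation by even terms with
$\sup_x\sum_{X\ni x}|X|\,\|g_X\|\le\eta$. Let $H,H_1,H_2$ be self-adjoint, and
let $\langle\cdot\rangle$ be the Gibbs state of $H+H_1+H_2$ at $\beta=1/T$.

\head{Theorem 3.} {\em Under the hypotheses of Theorem 2, for every integer
$\ell\ge1$,
\begin{equation}
M\equiv\frac{\langle\Phi^\dagger\Phi\rangle}{L^2}\le
C\Big(\frac{\beta J}{\ell}+\beta\eta\ell+\frac{\ell}{L}\Big). \label{order}
\end{equation}
In case {\rm(A)} with $H_2=0$ we have moreover
\begin{equation}
|\langle\phi_X^\dagger\phi_Y\rangle|\le e^{-{\rm dist}(X,Y)/\xi},\qquad
\xi\le C(1+\beta J), \label{decay}
\end{equation}
where {\rm dist} is the distance along the numbering.}

\medskip
For $\eta=0$, the choice $\ell=\lceil\sqrt L\,\rceil$ gives
$M\le C(1+\beta J)/\sqrt L$. There is thus no long range order at any $T>0$. In
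case (A), summing (\ref{decay}) gives the stronger bound
$M\le C(1+\beta J)/L$. For $0<\eta\le J$, the choice
$\ell=\lceil\sqrt{J/\eta}\,\rceil$ gives
\begin{equation}
\limsup_{L\to\infty}M\le C\,\frac{\sqrt{J\eta}}{T}. \label{stable}
\end{equation}
Since $H_2$ may be a field coupled to $\Phi$, and
$|\langle\Phi\rangle|^2\le\langle\Phi^\dagger\Phi\rangle$, this also excludes a
spontaneous order parameter.

We now turn to the proofs. Theorem 1 rests on the fact that a long string of
$K$'s cannot be cancelled by few-body operators. We identify the operators, as
a vector space, with ${\rm End}(V)^{\otimes L}$ by means of ordered products of
on-site operators. Left or right multiplication by $E_x$ or $K_x$ then acts on
the factor $x$ alone, also for fermions. Fix a basis of ${\rm End}(V)$ which
contains $1$. An operator has {\em degree at most $k$ on $I\subset\Lambda$} if
each basis product occurring in it differs from $1$ on at most $k$ sites of
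$I$. Put $K_I=\prod_{y\in I}K_y$.

\head{Lemma 1.} {\em Let $K$ not be a multiple of the identity, and let $A$ and
$B$ have degree at most $k$ on $I$.

{\rm(a)} If $|I|\ge2k+1$ and $K_IA=B$, then $A=B=0$.

{\rm(b)} If $|I|\ge k+1$ and $E_zA=cAE_z$ for all $z\in I$, with $c\neq1$, then
$A=0$.}

\proofof{Proof.} Suppose $A\neq0$. Among the basis products occurring in $A$,
choose one whose set $X$ of non-identity sites in $I$ is maximal. Then
$|X|\le k$. Let $\omega$ be the product, over the sites of $X$, of the dual
basis functionals of its factors. By maximality
\[
\omega(A)=A'\otimes1_{I\setminus X},
\]
where $A'\neq0$ lives on the sites outside $I$.

For (a), apply $\omega(K_X^{-1}\,\cdot\,)$ to both sides. The left side becomes
$A'\otimes K_{I\setminus X}$. As $K$ is not a multiple of $1$, this contains a
product which differs from $1$ on all $|I\setminus X|\ge k+1$ remaining sites.
The right side still has degree at most $k$, a contradiction.

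For (b), take $z\in I\setminus X$ and apply $\omega$. This gives
$(1-c)A'\otimes E_z=0$, again a contradiction. \done

\proofof{Proof of Theorem 1.} Each $H_n$ is $k$-body, and vanishes if
$|D(n)|>k$. From $K_{<w}H_n=q^{j_{w-1}(n)}H_nK_{<w}$ we get
\[
[T_w,H_n]=K_{<w}B_w(n),\qquad B_w(n)=E_wH_n-q^{-j_{w-1}(n)}H_nE_w .
\]
This operator has pattern $n+2e_w$, where $e_w$ is the unit vector at $w$.
The component of $[\cE,H]=0$ with pattern $n+2e_z$ therefore reads
\begin{equation}
\sum_wK_{<w}\,B_w(n+2e_z-2e_w)=0 . \label{comp}
\end{equation}
Let $\rho_0=2k+1$ and $\rho_{i+1}=2\rho_i+k+1$, so that
$\rho_i=(3k+2)2^i-k-1$. We show by induction on $i$ that if $H_n\neq0$ and
$|D(n)|>k-2i$, then all charged gaps of $n$ have length at most $\rho_i$. For
$i=0$ there is no such $n$. A pattern with a gap has $|D(n)|\ge2$, so the case
$i=\lfloor k/2\rfloor$ gives the theorem.

Assume the claim for $i$. Let $|D(n)|>k-2i-2$, and let $(a,b)$ be a charged gap
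of $n$ with $b-a>\rho_{i+1}$. Put $j=j_a(n)$. The set
\[
Z=\{z:\ z-a>\rho_i,\ b-z>\rho_i\}
\]
has at least $k+1$ elements. Fix $z\in Z$ and consider (\ref{comp}).

First let $w\notin D(n)\cup\{z\}$. The pattern $n'=n+2e_z-2e_w$ has
$|D(n')|=|D(n)|+2>k-2i$. If $w>z$, then $(a,z)$ is a gap of $n'$. If $w<z$,
then $(z,b)$ is a gap of $n'$. In either case this gap carries the charge $j$
and is longer than $\rho_i$. Hence $H_{n'}=0$ by the induction hypothesis.

The terms left in (\ref{comp}) have $w\le a$, $w=z$ or $w\ge b$. The sets
$I=\{y:a<y<z\}$ and $I'=\{y:z<y<b\}$ have at least $2k+1$ sites each. The terms
with $w\le a$ have degree at most $k$ on $I$. Each of the others is $K_I$ times
an operator of degree at most $k$ on $I$. By Lemma 1(a), the terms with $w=z$
and $w\ge b$ add up to zero by themselves. Among these, the term $w=z$ has
degree at most $k$ on $I'$, while each of the rest is $K_{I'}$ times such an
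operator. Lemma 1(a) now gives $B_z(n)=0$, that is,
\[
E_zH_n=q^{-j}H_nE_z\qquad\mbox{for all }z\in Z .
\]
Since $q^{-j}\neq1$, Lemma 1(b) gives $H_n=0$. This proves the claim for $i+1$.
\done

The relation to stripes can now be made precise.

\head{Corollary.} {\em Let $\Lambda$ be an open box in $\mathbb{Z}^d$, numbered
row after row, with all rows read in the same direction. Let $q$ not be a root
of unity, and let every simple root act nontrivially on $V$. Let $H$ be
${\rm SO}_q(N)$ symmetric, with $h_X=0$ for ${\rm diam}\,X>r$, and take
$k=(r+1)^d$. If the rows have length $L_1>R+r$, then $H$ commutes with the
${\rm SO}_q(N)$ generators of each row separately.}

\proofof{Proof.} Fix a simple root and let $H_n\neq0$. A gap $(a,b)$ of $n$
with its ends in different rows has $b-a\ge L_1-r>R$, so it carries no charge.
Hence $H$ conserves the charge of each row. Write
$\cE=\sum_tK^{(<t)}\cE^{(t)}$, where $\cE^{(t)}$ is the generator of row $t$
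and $K^{(<t)}$ is the product of $K$ over the earlier rows. Then
$\sum_tK^{(<t)}[\cE^{(t)},H]=0$. The term $t$ raises the charge of row $t$ and
of no other row, so each term vanishes. The lowering operators are treated in
the same way. \done

The rows may still interact. For example, $H$ may contain the product of two
invariant bond energies from different rows. But they cannot exchange charge or
spin. This is the symmetry of the smectic stripe phases of Emery, Fradkin,
Kivelson and Lubensky \cite{eme00}, and it is exact here. That symmetries
acting on lines suppress order is the principle of Batista and Nussinov
\cite{bat05}. In their setting such symmetries are assumed, whereas here they
are a consequence of one global symmetry.

\proofof{Proof of Theorem 2, case {\rm(A)}.} Call $n$ {\em allowed} if
$\sum_xn_x=0$ and all its charged gaps have length at most $R$. By Theorem 1,
$H$ is the sum of the $(h_X)_n$ over all $X$ and all allowed $n$. For such a
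term, summation by parts gives
\[
[Q_f,(h_X)_n]=(f\cdot n)(h_X)_n,\qquad f\cdot n=-\sum_z\nabla f_z\,j_z(n).
\]
The set $S(n)=\{z:j_z(n)\neq0\}$ has at most $kR$ elements, and
$|j_z(n)|\le2mk$. If $z\in S(n)$, then $X$ contains one of the sites
$z-R+1,\dots,z$. Each $X$ supports at most $(4m+1)^k$ patterns. The
Cauchy--Schwarz inequality therefore yields
\begin{equation}
\sum_X\sum_{n\ {\rm allowed}}(f\cdot n)^2\|(h_X)_n\|
\le(2mk)^2\,kR\cdot R(4m+1)^kJ\sum_z(\nabla f_z)^2 , \label{sumA}
\end{equation}
which implies (\ref{twist}). \done

In case (B) there is no bound on the number of sites in a term, and a different
argument is needed. We test the equation $[\cE,H]=0$ on a state with a domain
wall at a site $z$, like the kinks of the XXZ ferromagnet \cite{alc95}. The
wall is oriented so that the strings in $\cE$ are largest at $z$. On such a
state $\cE$ acts essentially at $z$, with a coefficient that measures the
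charge to the left of $z$. Put $\lambda=\max(|q|,|q|^{-1})>1$.

\head{Lemma 2.} {\em Assume {\rm(B)}. Let $x\in B\subset\Lambda$ with
$|B|\le b$, and let $z$ be a site with $|y-z|>s\equiv2(m+1)b$ for all $y\in B$.
Put
\[
A=\sum_{X:\,x\in X\subset B}h_X,\qquad
\tau=\sum_{X:\,x\in X\not\subset B}\|h_X\|,\qquad
Q^-=\sum_{y\in B,\ y<z}Q_y .
\]
Let $\psi,\psi'$ be unit vectors for the sites of $B$ which are joint
eigenvectors of $Q_x$ and $Q^-$, and which differ in both eigenvalues. Then}
\[
|\langle\psi'|A|\psi\rangle|\le C\big(\tau+J\lambda^{-s/2}\big).
\]

\proofof{Proof.} Choose unit eigenvectors $v_+,v_-,u$ of $Q$, of definite
fermion parity, such that $\|Kv_+\|\ge\lambda$, $\|Kv_-\|\le\lambda^{-1}$ and
$Eu\neq0$. Extend $\psi$ to a state $\Psi$ of the whole lattice by placing $u$
at $z$, $v_+$ on the remaining sites to the left of $z$, and $v_-$ on the
remaining sites to the right. Extend $\psi'$ to $\Psi'$ in the same way, but
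with $Eu/\|Eu\|$ at $z$.

Then $K_{<z}\Psi=\kappa\Psi$ and $K_{<z}\Psi'=\kappa'\Psi'$, where
$\kappa'/\kappa$ is a nonzero integer power of $q$. Writing
$\bar\kappa=\max(|\kappa|,|\kappa'|)$, we have
\begin{equation}
|\kappa'-\kappa|\ge(1-\lambda^{-1})\,\bar\kappa . \label{kappa}
\end{equation}
Let $w$ move away from $z$ in either direction. Each site outside
$B\cup\{z\}$ that the end of the string passes multiplies $\|K_{<w}\Psi\|$ by
at most $\lambda^{-1}$. Every other site multiplies it by at most $\lambda^m$.
No site of $B$ is passed while $|w-z|\le s$. Beyond that, the sites of $B$ cost
at most an extra factor $\lambda^{(m+1)b}=\lambda^{s/2}\le\lambda^{|w-z|/2}$.
The same holds for $\Psi'$, and $K$ is normal. Hence
\begin{equation}
\|T_w\Psi\|+\|T_w^\dagger\Psi'\|\le C\bar\kappa\,\lambda^{-|w-z|/2}.
\label{peak}
\end{equation}
Invariance gives
\[
0=\sum_X\sum_w\langle\Psi'|[T_w,h_X]|\Psi\rangle .
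\]
Each term is bounded by $\|h_X\|$ times the left side of (\ref{peak}). The
states $\Psi,\Psi'$ have different eigenvalues of $Q_x$, and also of $Q_z$. A
term therefore vanishes if $[T_w,h_X]$ commutes with either of these operators.
There are three kinds of $X$.

(i) If $x\notin X$, a nonzero term needs $w=x$, and then also $z\in X$. Since
$|x-z|>s$, these terms contribute at most $C\bar\kappa J\lambda^{-s/2}$.

(ii) The terms with $x\in X\not\subset B$ contribute at most
$C\bar\kappa\tau$, by summing (\ref{peak}) over $w$.

(iii) If $x\in X\subset B$, then $z\notin X$, and only $w=z$ contributes. As
$E_z$ commutes with $A$, the total is
\[
\langle\Psi'|[K_{<z}E_z,A]|\Psi\rangle
=(\kappa'-\kappa)\,\|Eu\|\,\langle\psi'|A|\psi\rangle .
\]
The three contributions add up to zero, and (\ref{kappa}) completes the proof.
\done

\proofof{Proof of Theorem 2, case {\rm(B)}.} Let
$\ad_z=[\sum_{y\le z}Q_y,\,\cdot\,]$, and let $\bE_x$ be the average over
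conjugation by $e^{i\theta Q_x}$. These maps all commute, and the $\bE_x$ are
contractions. Since $H$ conserves the total charge,
\[
[Q_f,[Q_f,H]]=\sum_{z,z'}\nabla f_z\nabla f_{z'}\,\ad_z\ad_{z'}H .
\]
We insert the identity
\[
H=\bE_1\cdots\bE_LH+\sum_x\bE_1\cdots\bE_{x-1}(1-\bE_x)H ,
\]
whose first term is annihilated by $\ad_z$. This gives
\begin{equation}
\big\|[Q_f,[Q_f,H]]\big\|\le\sum_{x,z,z'}|\nabla f_z||\nabla f_{z'}|\,
\Gamma_x(z,z'),\qquad
\Gamma_x(z,z')=\|\ad_z\ad_{z'}(1-\bE_x)H\| . \label{gamma}
\end{equation}
Only the $h_X$ with $X\ni x$ contribute to $\Gamma_x$. On operators supported
on $X$, the map $\ad_z$ has norm at most $2m|X|$. Since
$|X|\le C(1+{\rm diam}\,X)^d$, we always have $\Gamma_x\le CJ$.

Let $B_r(x)$ be the spatial ball of radius $r=0,1,\dots$ about $x$. It has at
most $b_r=(2r+1)^d$ sites, and (B) gives
\begin{equation}
\sum_{X:\,x\in X\not\subset B_r(x)}|X|^2\|h_X\|\le CJ\,b_r^{-8}. \label{tail}
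\end{equation}
Say that $z$ is {\em $r$-far} from $x$ if $|y-z|>2(m+1)b_r$ for all
$y\in B_r(x)$. In that case we use Lemma 2 with $B=B_r(x)$ and $b=b_r$. By
(\ref{tail}), its right side is at most $CJb^{-8}$.

Split $(1-\bE_x)A$ into pieces, according to the initial and final eigenvalues
of $Q_x$, which are different, and the change $\delta$ of $Q^-$. Here
$|\delta|\le2mb$, so there are at most $Cb$ pieces. Each piece is a sum of
blocks, labelled by the initial eigenvalue of $Q^-$, with mutually orthogonal
domains and mutually orthogonal ranges. By Lemma 2, a piece with $\delta\neq0$
thus has norm at most $CJb^{-8}$. The map $\ad_z$ multiplies the piece by
$\delta$, and $\ad_{z'}$ costs at most another factor $2mb$. The terms which
are not in $A$ are bounded by (\ref{tail}). Altogether
\[
\Gamma_x(z,z')\le CJ\,b_r^{-5}\qquad\mbox{if $z$ or $z'$ is $r$-far from }x .
\]
Let $b(x,z)=b_r$ for the least $r$ such that $z$ is not $r$-far from $x$. If
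$r\ge1$, then $z$ is $(r-1)$-far and $b_r\le3^db_{r-1}$. If $r=0$, we use
$\Gamma_x\le CJ$. In both cases $\Gamma_x(z,z')\le CJ\,b(x,z)^{-5}$, and
likewise for $z'$. Taking the geometric mean,
\[
\Gamma_x(z,z')\le CJ\,W(x,z)W(x,z'),\qquad W(x,z)=b(x,z)^{-5/2}.
\]
If $b(x,z)\le b_r$, there is a site $y\in B_r(x)$ with $|y-z|\le2(m+1)b_r$. For
fixed $x$ this holds for at most $Cb_r^2$ sites $z$. For fixed $z$ it holds for
at most $Cb_r^2$ sites $x$, because $x\in B_r(y)$. Summing over dyadic ranges
of $b(x,z)$, and using $5/2>2$, we find $\sum_zW(x,z)\le C$ and
$\sum_xW(x,z)\le C$. By Cauchy--Schwarz, the right side of (\ref{gamma}) is
then at most
\[
CJ\sum_x\Big(\sum_z|\nabla f_z|W(x,z)\Big)^2
\le CJ\sum_{x,z}(\nabla f_z)^2W(x,z)\le CJ\sum_z(\nabla f_z)^2 .
\]
\done

\proofof{Proof of Theorem 3.} Fix a support $X$ of the order parameter and put
$f_y=\max(0,\ell-{\rm dist}(y,X))$. Then
\[
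|\nabla f_z|\le1,\qquad\sum_z(\nabla f_z)^2\le2p\ell,\qquad
\sum_yf_y^2\le2p\ell^3 .
\]
Let $\Phi^X$ be the sum of the $\phi_Y$ with ${\rm dist}(X,Y)\ge\ell$, and let
$O_X=\phi_X^\dagger\Phi^X$. Then $[Q_f,O_X]=-\ell\mu\,O_X$, with $|\mu|\ge1$.

Write $H'=H+H_1+H_2$. The term $H_1$ commutes with $Q_f$, and
\[
\|[Q_f,[Q_f,g_Y]]\|\le4m^2|Y|\,\|g_Y\|\sum_{y\in Y}f_y^2 .
\]
With Theorem 2 this gives $\|[Q_f,[Q_f,H']]\|\le C(J\ell+\eta\ell^3)$. We now
use the Bogoliubov inequality \cite{mer66},
\[
|\langle[Q_f,O]\rangle|^2\le\frac\beta2\,
\langle OO^\dagger+O^\dagger O\rangle\,\langle[[Q_f,H'],Q_f]\rangle .
\]
The operator $\phi_X$ commutes with $\Phi^X$ and its adjoint. Also
$\|\Phi-\Phi^X\|\le C\ell$, $\|\Phi\|\le CL$, $\|\Phi^X\|\le CL$ and
$\|[\Phi,\Phi^\dagger]\|\le CL$. Hence
\[
\langle O_XO_X^\dagger+O_X^\dagger O_X\rangle
\le\langle\Phi^X\Phi^{X\dagger}+\Phi^{X\dagger}\Phi^X\rangle
\le2L^2M+C\ell L .
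\]
With $\gamma=\beta(J/\ell+\eta\ell)$ we obtain
$|\langle O_X\rangle|^2\le C\gamma L^2(M+\ell/L)$. There are at most $pL$
supports, and $L^2M\le\sum_X|\langle O_X\rangle|+C\ell L$. Therefore
\[
M\le C\sqrt{\gamma\,(M+\ell/L)}+C\ell/L .
\]
The first term is at most $\frac12(M+\ell/L)+\frac12C^2\gamma$, and
(\ref{order}) follows.

For (\ref{decay}) we follow \cite{mcb77,kom92}. We may assume
$\ell={\rm dist}(X,Y)\ge1$. Take the same $f$, and put
$O=\phi_X^\dagger\phi_Y$ and $G=e^{\epsilon Q_f}$, where $\epsilon$ has the
sign of $\mu$. Conjugating by $G$ under the trace,
\[
{\rm Tr}\,Oe^{-\beta H'}=e^{-\epsilon\mu\ell}\,
{\rm Tr}\,O\,e^{-\beta(GHG^{-1}+H_1)} .
\]
The Hermitian part of $GHG^{-1}$ is the sum of
$\cosh(\epsilon f\cdot n)(h_{X'})_n$ over all $X'$ and all allowed $n$. If
$|\epsilon|\le(2mk^2R)^{-1}$, then $|\epsilon f\cdot n|\le1$ for these terms.
Since $\cosh t-1\le t^2$ for $|t|\le1$, the bound (\ref{sumA}) shows that this
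Hermitian part differs from $H$ by at most $C_0J\epsilon^2\ell$ in norm, with
$C_0$ depending only on $m,k,p$. For any matrix $A$, the trace norm of $e^A$ is
at most ${\rm Tr}\,e^{(A+A^\dagger)/2}$ [Ref.~\cite{bha97}, Theorem IX.3.1].
Thus
\[
|\langle O\rangle|\le\exp\big(-|\epsilon|\ell+C_0\beta J\epsilon^2\ell\big).
\]
Taking $|\epsilon|=\min\{(2mk^2R)^{-1},(2C_0\beta J)^{-1}\}$ gives
(\ref{decay}) with $\xi=2/|\epsilon|$. \done

We return to the three models of \cite{ala99}, with $q>0$ and $q\neq1$.
Consider first ${\rm SO}_q(3)$, where $Q=2S^z$. Theorem 3 excludes transverse
N\'eel order at every $T>0$, even in three dimensions. By contrast, the
undeformed Heisenberg antiferromagnet with spin at least 1 is ordered on the
cubic lattice at low temperature \cite{dys78}.

Nor does one recover the planar antiferromagnet as $q\to1$. On an $n\times n$
lattice, the sites numbered $1$ and $n^2$ are joined by a path of at most
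$2(n-1)$ bonds. Any numbering therefore has a pair of neighbours with
$|x-y|\ge(n+1)/2$. If $n\ge2R$, Theorem 1 forces the component of $H$ with the
pattern of $S^+_xS^-_y$ to vanish, for every $q\neq1$. So the Heisenberg model
on this lattice is not a limit of invariant $k$-body Hamiltonians, and doping
it cannot be modelled by a continuous deformation of this kind. The same
argument applies to the hopping term of the HH.

For ${\rm SO}_q(4)$ we take the four states of a Hubbard site, with
$Q=n_\uparrow+n_\downarrow-1$ and $E=c^\dagger_\uparrow c^\dagger_\downarrow$.
Every pair field has $\mu=\pm2$, so $s$-wave, $d$-wave and $\eta$ pairing are
all excluded. Only the pseudospin factor needs to be deformed for this
conclusion.

For ${\rm SO}_q(5)$ we may take a site to be a rung with two orbitals, as in
\cite{sca98}. If $n_e$ is its electron number, the two simple roots give
$Q=\frac12(n_e-2)-S^z$ and $Q=2S^z$. The singlet pair field has $\mu=\pm1$ for
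the first, and the transverse N\'eel field has $\mu=\pm2$ for the second.
Neither can order at $T>0$, at any chemical potential.

The limits of these results should be kept in view. They concern finite
dimensional sites and the action (\ref{gen}) given by the coproduct. The
momentum space operators of \cite{ala02}, which are built from deformed
anticommutation relations, are not of this form. We do not exclude order at
$T=0$. We also do not exclude order parameters which commute with all the
charges, such as charge density waves or longitudinal spin density waves. The
constants $R$ and $10d$ have not been optimized.

Roots of unity are a real exception. Suppose $q^\nu=1$. Replace $V$ by
$V\otimes\mathbb{C}^2$ and $Q$ by $Q+\nu\sigma^z$, and let the raising and
lowering operators act on $V$ alone. This leaves $K$ unchanged. The spin
$\frac12$ XY model on the factors $\mathbb{C}^2$ is then invariant, and on the
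cubic lattice it orders at low temperature \cite{dys78}, with $\mu=2\nu$. So
the condition $q^j\neq1$ in Theorem 1 cannot be dropped.

In conclusion, for real positive $q\neq1$ an exact ${\rm SO}_q(N)$ symmetry
does produce stripes, in the sense that charge and spin can move only along one
dimensional channels. For the same reason it sets the superconducting $T_c$ to
zero in every dimension. A model of HTSC built on this symmetry must break it,
and by (\ref{stable}) an order parameter of order one then requires a
temperature of order $\sqrt{J\eta}$ or below.

\end{document}
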